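\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{notation}[Thm]{Notation}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\title{On Fano varieties with pseudo-index at least one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be an $n$-dimensional Fano variety with isolated log terminal singularities and pseudo-index $i_X\geq 1$. We prove that either $\rho_X=1$ or $X$ is canonical, so that $\rho_X$ is bounded in terms of $n$. For $i_X>1$ we prove $(\rho_X-1)(j_X-1)+\lceil i_X\rceil-1\leq n$, where $j_X$ is the pseudo-index of the smooth locus. In particular $\rho_X\leq n$.
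\end{abstract}
\maketitle

\section{Introduction}
All varieties are complex. A Fano variety is a normal projective variety $X$ with $-K_X$ ample and $\QQ$-Cartier. We write $n$ for its dimension, $\rho_X$ for its Picard number, and $\deg C=-K_X\cdot C$. The pseudo-index of $X$ and that of its smooth locus are
\begin{align*}
i_X&=\min\{\deg C \mid C\subset X \text{ a rational curve}\},\\
j_X&=\min\{\deg C \mid C\subset X_{reg} \text{ a complete rational curve}\}.
\end{align*}
The first is a rational number. If $X$ is log terminal, the second is a well defined integer (Theorem~\ref{free}), and $j_X\geq\lceil i_X\rceil$.

Bonavero, Casagrande, Debarre and Druel \cite{BCDD} extended a question of Mukai \cite{Mu} as follows.

\begin{Con}[Generalized Mukai Conjecture]\label{GM}
A smooth Fano variety satisfies $\rho_X(i_X-1)\leq n$, with equality only for $(\PP^{i_X-1})^{\rho_X}$.
\end{Con}

Wi\'sniewski \cite{Wi} had shown that $i_X>\frac n2+1$ forces $\rho_X=1$. Further cases were settled in \cite{BCDD,ACO,NO}, and the whole conjecture was recently proved by OpenAI \cite{OA} using quantum cohomology.

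Among singular varieties, the inequality has been proved for toric \cite{Ca,Fu} and for $\QQ$-factorial spherical varieties \cite{GHP}. Without a group action, J.-C.~Chen \cite{Ch} proved that a Fano variety with isolated quotient singularities has $\rho_X=1$ if $i_X>\max\{\frac n2+1,\frac{2n}3\}$.

A literal extension of Conjecture~\ref{GM} would leave a basic question open. On a singular variety $i_X$ can be arbitrarily close to $1$, and then the bound $n/(i_X-1)$ is arbitrarily large. At $i_X=1$ there is no bound at all. For manifolds one can fall back on boundedness \cite{KMM}, and for Gorenstein toric varieties on the bound $2n$ of \cite{Ca,HN}. But Fano varieties with isolated quotient singularities are unbounded, and so are their Picard numbers, already in dimension two.

Our main result covers the whole range $i_X\geq1$.

\begin{Thm}\label{mainthm}
Let $X$ be a Fano variety of dimension $n$ with at worst isolated log terminal singularities.
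\begin{enumerate}
\item If $i_X\geq 1$ and $\rho_X\geq2$, then $X$ is canonical, and it is terminal if $i_X>1$. Hence these varieties form a bounded family, and there is a constant $C(n)$ such that $i_X\geq1$ implies $\rho_X\leq C(n)$.
\item If $i_X>1$, then
$$(\rho_X-1)(j_X-1)+\lceil i_X\rceil-1\leq n.$$
\end{enumerate}
\end{Thm}

Thus the curves through the singular points affect only one of the $\rho_X$ summands in Mukai's inequality. In particular the pseudo-index may be rounded up.

\begin{Cor}\label{cor}
For $X$ as in Theorem~\ref{mainthm} we have $\rho_X(\lceil i_X\rceil-1)\leq n$. So $i_X>1$ implies $\rho_X\leq n$, and $i_X>\lfloor \frac n2\rfloor+1$ implies $\rho_X=1$.
\end{Cor}

The last assertion contains the theorem of \cite{Ch}. Powers of a projective space attain equality in (2), and the hypotheses are tested against examples in Remark~\ref{examples}. We also obtain $\rho_X\leq n$ when $i_X>1$ and the singular locus has dimension at most one, which covers all log terminal threefolds (Proposition~\ref{curve}).

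We do not classify the cases of equality, and we do not treat larger singular loci. The constant $C(n)$ comes from Birkar's theorem \cite{Bi} and is not explicit. In particular we do not approach the bound $9n/2$ expected for Fano manifolds (see \cite{Ca}).

Here is the idea of the proof. One would like to enlarge a subvariety $Z$ by attaching rational curves of small degree. At a singular point there is no good lower bound for the deformations of such a curve, so we never deform it. Instead we take a large family of maps $f:\PP^1\to X$ with $f(0)\in Z$ and $f(\infty)$ general. If the class of $f$ is not in the span of the curves on $Z$, then a rational cycle splits off at $0$ along a \emph{divisor} in the family. The remaining map still passes through a general point, so we have an \emph{upper} bound for its deformations. This forces its value at $0$ to sweep out a large subvariety.

The exception is when that value is a singular point. Then we degenerate again. Each degeneration costs one parameter and at least one unit of degree, so nothing is lost if $i_X\geq1$. Eventually we return to the smooth locus, where the estimate concerns a codimension and can be rounded. Starting at a smooth point gives (2), and starting at a singular point gives (1).

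Several ingredients come from earlier work. The compactification of based maps in a weighted projective space, and the dimension count for its boundary, are taken from \cite[\S3]{OA}, which builds on \cite{MM}. We use no Gromov--Witten theory. Lemma~\ref{break} refines the usual control of curve classes on loci of chains (\cite[IV.3.13]{Ko}, \cite[Lemma~5.1]{ACO}). Logarithmic deformation counts like the one in Lemma~\ref{dimension} appear in \cite{KM}. Producing free curves from Mori fiber spaces, as in Lemma~\ref{mfs}, is a known device (see \cite{JLR}). The essential recent input is Theorem~\ref{free}.

Section 2 collects what we need on free curves, their limits, and chains. Section 3 contains the proof of Theorem~\ref{mainthm}.

\section{Rational curves and their limits}

\begin{notation}\label{not}
From now on $X$ is a log terminal Fano variety, $\Sigma=X_{sing}$ and $U=X_{reg}$. Subvarieties are closed and irreducible. For a subvariety $Z$, let $N_1(Z)\subset N_1(X)$ be the real span of the classes of the curves on $Z$, and put $r(Z)=\dim N_1(Z)$. Let $\sigma$ be the maximum of $r(\Sigma')$ over the irreducible components $\Sigma'$ of $\Sigma$, with $\sigma=0$ if $\Sigma$ is finite or empty. A \emph{rational cycle} is a nonzero effective $1$-cycle with connected support and rational components.

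Let $\mu:\tX\to X$ be a resolution which is an isomorphism over $U$ and for which $E=\mu^{-1}(\Sigma)=\sum E_i$ is a simple normal crossing divisor. Write
$$K_{\tX}+E=\mu^*K_X+\sum a_iE_i,\qquad a_i>0.$$
A map $h:\PP^1\to X$ whose image meets $U$ has a lift $\tilde h$ to $\tX$. For $t\in\PP^1$ put $a_t(h)=\sum a_i\ord_t\tilde h^*E_i$. This number is positive exactly when $h(t)\in\Sigma$.
\end{notation}

\subsection{Free curves}
A nonconstant map $f$ from $\PP^1$ to a smooth variety is free (resp.\ very free) if the pull-back of the tangent bundle is nef (resp.\ ample). Evaluation at one point (resp.\ two points) is smooth at such a map. A general deformation of a free map misses any given closed subset of codimension at least two \cite[II.3.5, II.3.7]{Ko}.

\begin{Thm}\label{free}
Let $Y$ be a log terminal Fano variety of positive dimension. Through every point of $Y_{reg}$ there is a very free curve $\PP^1\to Y_{reg}$.
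\end{Thm}

For the existence of one such curve see Chen--Tseng \cite{CT}, and also Xu \cite{Xu} and Lehmann--Tanimoto \cite{LT}. That it can be chosen through any given smooth point is due to Xu--Xu \cite{XX}.

\begin{Lem}\label{mfs}
Let $Y$ be a $\QQ$-factorial projective variety of Fano type and $D$ a divisor on $Y$ which is not pseudo-effective. There is a free curve $g:\PP^1\to Y_{reg}$ with $\deg g^*D<0$.
\end{Lem}

\begin{proof}
By \cite[Corollary~1.3.2]{BCHM} there is a $D$-minimal model program $Y\dashrightarrow Y'$ ending with a Mori fiber space on whose fibers $-D$ is ample. As $Y'$ is of Fano type and the relative Picard number is one, a general fiber $F$ is a log terminal Fano variety. A very free curve in $F_{reg}$ is free in $Y'_{reg}$. The map $Y'\dashrightarrow Y$ is an open embedding outside a subset of codimension at least two, and a general deformation of the curve misses that subset.
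\end{proof}

\begin{Lem}\label{dense}
For $z\in U$, the classes of the very free maps $f:\PP^1\to U$ with $f(0)=z$ are Zariski dense in $N_1(X)$.
\end{Lem}

\begin{proof}
Let $D\not\equiv0$ be a Cartier divisor. One of $\pm D$ is not pseudo-effective. Apply Lemma~\ref{mfs} on a small $\QQ$-factorialization of $X$, where the preimage of $\Sigma$ has codimension at least two. We get a free curve in $U$ of nonzero $D$-degree. Hence there is a basis $\beta_1,\dots,\beta_{\rho_X}$ of $N_1(X)$ consisting of classes of free curves in $U$.

Let $f$ be very free in $U$ with $f(0)=z$, and let $g$ be free in $U$. After deforming both, keeping $f(0)$ fixed, we can attach $g$ to $f$ at a point other than $0,\infty$. On the resulting nodal curve the pull-back of $T_U$, twisted by $-[0]-[\infty]$, has no $H^1$. So the union smooths to a very free map sending $0$ to $z$. Our set of classes therefore contains $[f]+\sum\ZZ_{\geq0}\beta_i$, which is Zariski dense.
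\end{proof}

\subsection{Polynomial maps}
Choose very ample divisors $H_1,\dots,H_{\rho_X}$ whose classes form a basis of $N^1(X)$, with embeddings $X\subset\PP(V_k)$ into spaces of lines. Let $\beta$ be the class of a map $\PP^1\to X$ and put $e_k=H_k\cdot\beta$. Consider the variety of tuples $p=(p_k)$, where $p_k\in V_k[t]$ has degree exactly $e_k$ and is taken up to a scalar. Every map of class $\beta$ gives such a tuple. Let $Q_\beta$ be the closure of the set of these tuples.

The leading coefficients define a morphism $\ev_\infty:Q_\beta\to X$. The group $\CC^*$ acts by $p_k(t)\mapsto s^{e_k}p_k(t/s)$. A fiber of $\ev_\infty$ is a closed invariant subset of the affine space of the lower coefficients, and the coefficient of $t^g$ in $p_k$ has the positive weight $e_k-g$.

Write $p\in Q_\beta$ as the limit of maps parametrized by a smooth pointed curve $(B,o)$, and resolve $B\times\PP^1\dashrightarrow X$ by blowing up points over $o$. The strict transform of $\{o\}\times\PP^1$ gives a map $h_p:\PP^1\to X$, possibly constant. It is obtained by cancelling the common factor of the coordinates of each $p_k$. The exceptional part of the central fiber over $t\in\CC$ pushes forward to a cycle $R_t$, which is zero or a rational cycle through $h_p(t)$, and
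$$H_k\cdot R_t=\ord_tp_k .$$
So its class $\gamma_t(p)$ depends only on $p$. It is zero or has degree at least $i_X$, and
\begin{equation}\label{sum}
\beta=[h_p]+\sum_{t\in\CC}\gamma_t(p),\qquad h_p(\infty)=\ev_\infty(p).
\end{equation}

For a subvariety $N\subset Q_\beta$, let $\gamma_N$ be the value of $\gamma_0$ at a general point of $N$. On the open subset of $N$ where $\gamma_0=\gamma_N$, the point $h_p(0)\in\PP(V_k)$ is given by the coefficient of $t^{H_k\cdot\gamma_N}$ in $p_k$. Thus $p\mapsto h_p(0)$ is a morphism there. Let $Z_N\subset X$ be the closure of its image.

\begin{Lem}\label{link}
Let $N'\subset N$ be subvarieties of $Q_\beta$ with $\gamma_{N'}\neq\gamma_N$, and put $d=\deg(\gamma_{N'}-\gamma_N)$. Then $d\geq i_X$. If $Z_{N'}\not\subset Z_N$, then a general point of $Z_{N'}$ lies on a rational cycle of degree at most $d$ which meets $Z_N$.
\end{Lem}

\begin{proof}
Take a smooth curve $(B,o)\to N$, $b\mapsto p(b)$, such that $p'=p(o)$ is general in $N'$ and the other points are general in $N$. After shrinking and a base change we can write
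$$p_k(b)=t^{H_k\cdot\gamma_N}\prod_i(t-t_i(b))^{H_k\cdot\delta_i}\,q_k(b),$$
where $q(b)$ is the map $h_{p(b)}$ for $b\neq o$, and $\deg\delta_i\geq i_X$. The $t_i$ are regular at $o$ because the degrees of the $p_k$ do not drop. Let $R$ be the cycle $R_0$ attached to the family $q$. Then
$$\gamma_{N'}-\gamma_N=[R]+\sum_{t_i(o)=0}\delta_i .$$
So $d\geq i_X$ and $d\geq\deg R$. The limit of $h_{p(b)}(0)$ lies in $Z_N$. Either it equals $h_{p'}(0)$, or $R\neq0$ and both points lie on $R$.
\end{proof}

\subsection{Bounding Picard number}
The cycles in Lemma~\ref{link} may break in many ways. The next lemma trades one dimension for each additional component.

\begin{Lem}\label{break}
Let $Z$ and $V$ be subvarieties of $X$. Suppose that a general point of $V$ lies on a rational cycle of degree at most $d$ which meets $Z\cup\Sigma$. Then there are a subvariety $W\subset V$, rational curves $C_1,\dots,C_s$ and an integer $1\leq l\leq s$ such that
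$$\sum_{i=1}^s\deg C_i\leq d,\qquad \dim W\geq\dim V-s+1,$$
and one of the following holds:
\begin{itemize}
\item[(i)] $C_1,\dots,C_l\subset U$ and $r(W)\leq r(Z)+l$;
\item[(ii)] $C_2,\dots,C_l\subset U$ and $r(W)\leq\sigma+l$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $V_s$ be the set of points of $V$ lying on a rational cycle of degree at most $d$ which meets $Z\cup\Sigma$ and has at least $s$ components, counted with multiplicity. These conditions are closed in the Chow variety \cite[II.2.2]{Ko}. So $V_s$ is closed, $V_1=V$, and $V_s$ is empty for large $s$. Take the largest $s$ for which $V_s$ is nonempty of dimension at least $\dim V-s+1$. Let $W$ be a component of $V_s$ of maximal dimension. Then $V_{s+1}$ is empty or has dimension at most $\dim W-2$. Put $W^\circ=W\setminus V_{s+1}$.

Consider the tuples $(w,R_1,\dots,R_s)$, where the $R_i$ are rational cycles whose sum is a cycle as above through $w\in W$. They form a projective scheme. Let $T$ be a component mapping onto $W$. Over $W^\circ$ every $R_i$ is irreducible and reduced. Let $(w,C_1,\dots,C_s)$ be a general point of $T$, numbered so that $C_1,\dots,C_l$ is a shortest nonempty chain from $Z\cup\Sigma$ to $w$. Then $C_2,\dots,C_l$ miss $\Sigma$. If $C_1$ meets a component of $\Sigma$, call that component $A$. Otherwise put $A=Z$. By specialization, $R_1,\dots,R_l$ is a chain from $A$ to $w$ at every point of $T$. It suffices to prove
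\begin{equation}\label{span}
N_1(W)\subset N_1(A)+\langle [C_1],\dots,[C_l]\rangle .
\end{equation}

Let $\Gamma\subset W^\circ$ be a complete irreducible curve, and let $\Gamma'\to T$ be a smooth complete curve mapping onto it. The normalized family of the $R_i$ over $\Gamma'$ is a $\PP^1$-bundle \cite[II.2.8]{Ko}. After a finite base change, the end points and the linking points of the chain are given by sections of these bundles. Two sections of a $\PP^1$-bundle differ numerically by a multiple of the fiber. The first section maps into $A$ and the last one maps onto $\Gamma$. So $[\Gamma]$ lies in the right hand side of \eqref{span}.

It remains to see that such curves span $N_1(W)$. This is clear if $k=\dim W\leq1$. Otherwise let $D$ be a Cartier divisor on $X$ of degree zero on all of them. General complete intersection curves in $W$ lie in $W^\circ$. By multilinearity, $D\cdot D_1\cdots D_{k-1}\cdot W=0$ for all Cartier divisors $D_i$ on $X$. In particular $D\cdot H_1^{k-1}\cdot W=D^2\cdot H_1^{k-2}\cdot W=0$. The Hodge index theorem \cite[Theorem~9.6.3]{Kl} gives $D|_W\equiv0$.
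\end{proof}

\section{Proof of Theorem~\ref{mainthm}}
In this section $X$ is a log terminal Fano variety with $i_X\geq1$. We say explicitly when $\Sigma$ is required to be finite.

\begin{Def}\label{adm}
An irreducible locally closed family $M^\circ\subset\Hom(\PP^1,X)$ of class $\beta\neq0$ is \emph{admissible} if
\begin{enumerate}
\item it is $\CC^*$-invariant and dominates $X$ under $\ev_\infty$;
\item every $f\in M^\circ$ meets $U$ and has $a_t(f)\leq1$ for all $t\in\PP^1\setminus\{0\}$;
\item the number $b=\sum_{t\neq0,\ f(t)\in\Sigma}(1-a_t(f))$ does not depend on $f$.
\end{enumerate}
We write $M$ for its closure in $Q_\beta$ and put
$$c(M)=n+\deg\beta+b-\dim M.$$
A \emph{stratum} is a $\CC^*$-invariant subvariety $N\subset M$ which dominates $X$ under $\ev_\infty$. Put $\kappa(N)=\codim Z_N$ if $Z_N\not\subset\Sigma$, and $\kappa(N)=0$ otherwise.
\end{Def}

The first lemma bounds the dimension of a stratum from above.

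\begin{Lem}\label{dimension}
Every stratum satisfies $\dim N\leq n+\deg(\beta-\gamma_N)+b-\kappa(N)$.
\end{Lem}

\begin{proof}
Let $p\in N$ be general and write $h=h_p$, $\gamma_t=\gamma_t(p)$. Note that $h(\infty)\in U$. Put
$$T_1=h^{-1}(\Sigma)\setminus\{0\},\qquad T=T_1\cup\{t\neq0\mid\gamma_t\neq0\}.$$
Let $G\subset\Hom(\PP^1,\tX)$ be the family of the lifts $\tilde h_p$ for $p$ in a small dense open subset of $N$. Up to finitely many choices, $p$ is determined by $h$ and the set $T\setminus T_1$. Hence $\dim N\leq\dim G+|T\setminus T_1|$.

Let $\mT\subset\tilde h^*T_{\tX}$ be the subsheaf obtained from $\tilde h^*T_{\tX}(-\log E)$ by adjoining $d\tilde h(\partial_t)$ at each $t_0\in T_1$. Since $(t-t_0)\,d\tilde h(\partial_t)$ is logarithmic, each point raises the degree by at most one. Therefore
$$\deg\mT\leq\deg[h]-\sum_{t\in T_1}(a_t(h)-1).$$
Near the general point $\tilde h$ of $G$, the contact orders with the $E_i$ are constant. If $h(0)\in\Sigma$, the contact point $0$ does not move. So every tangent vector to $G$ at $\tilde h$ is a section of $\mT$. By generic smoothness of $\ev_\infty$ on $G$, these sections generate $\mT$ at $\infty$. A vector bundle on $\PP^1$ generated by its global sections at one point is globally generated. Thus $h^0(\mT)=n+\deg\mT$. If $Z_N\not\subset\Sigma$, the value at $0$ of a tangent vector to $G$ is tangent to $Z_N$, and this imposes $\codim Z_N$ independent conditions on $H^0(\mT)$. Using \eqref{sum}, we obtain
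$$\dim N\leq n+\deg(\beta-\gamma_N)-\kappa(N)-\sum_{t\in T}\bigl(\deg\gamma_t+a_t(h)-1\bigr).$$

We must show that the last sum is at least $-b$. The terms with $\gamma_t\neq0$ are nonnegative because $i_X\geq1$. Around the other points $t\in T$, choose small disjoint closed discs $\Delta_t$ containing neither $0$ nor any other point of $T$. We may assume that $h(\Delta_t)$ lies in an open set $\Omega_t$ on which a multiple of $K_X$ is trivial. The $p_k$ have no zero on $\Delta_t$. So a map $f\in M^\circ$ close to $p$ in the classical topology is uniformly close to $h$ on these discs.

Join the loops $h(\partial\Delta_t)$ and $f(\partial\Delta_t)$ by an annulus in $U\cap\Omega_t$. Together with $\tilde h(\Delta_t)$ and $-\tilde f(\Delta_t)$, it forms an integral $2$-cycle $S$ in $\mu^{-1}(\Omega_t)$. The number $(K_{\tX}+E)\cdot S$ is an integer and $\mu^*K_X\cdot S=0$. Hence
$$a_t(h)-\sum_{u\in\Delta_t}a_u(f)=\Bigl(\sum a_iE_i\Bigr)\cdot S\in\ZZ .$$
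Let $b_t\geq0$ be the sum of $1-a_u(f)$ over $u\in\Delta_t\cap f^{-1}(\Sigma)$. Then $a_t(h)-1+b_t$ is an integer. It exceeds $-1$ because $a_t(h)>0$. So $a_t(h)-1\geq-b_t$. Since $\sum b_t\leq b$, the lemma follows.
\end{proof}

The second lemma produces degenerations in codimension one.

\begin{Lem}\label{divisor}
Let $N$ be a stratum with $\beta-\gamma_N\notin N_1(Z_N)$. Then there is a stratum $N'\subset N$ of codimension one with $\gamma_{N'}\neq\gamma_N$.
\end{Lem}

\begin{proof}
Put $g_k=H_k\cdot\gamma_N$, and let $u_k(p)\in V_k$ be the coefficient of $t^{g_k}$ in $p_k$. The set $B\subset N$ where $\gamma_0\neq\gamma_N$ is the set where some $u_k$ vanishes. It is a proper closed subset, and its components are invariant. We need a component of codimension one which dominates $X$. Suppose there is none.

Let $x\in X$ be general, and let $N_x$, $B_x$ be the fibers of $\ev_\infty$. They are cones for the $\CC^*$-action, and $\dim B_x\leq\dim N_x-2$. The vertex has $\gamma_0=\beta\neq\gamma_N$, so it lies in $B_x$. Thus $\dim N_x\geq2$. The quotient of $N_x$ minus its vertex by $\CC^*$ is a closed subset of a weighted projective space. It contains a complete curve $\Gamma$ which misses the image of $B_x$.

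The morphism $p\mapsto h_p(0)$ on $N\setminus B$ is invariant, so it induces $\varphi:\Gamma\to Z_N$. In the $k$-th embedding, $\varphi$ is given by the coordinates of $u_k$. These are homogeneous of weight $e_k-g_k$ and have no common zero on $\Gamma$. If $\lambda>0$ is the degree on $\Gamma$ of the ample $\QQ$-line bundle $\mathcal O(1)$, then $\deg\varphi^*H_k=\lambda(e_k-g_k)$ for all $k$. So $\varphi_*[\Gamma]=\lambda(\beta-\gamma_N)$ lies in $N_1(Z_N)$, contrary to the hypothesis.
\end{proof}

\begin{Prop}\label{step}
Let $M^\circ$ be an admissible family, $Z=Z_M$ and $c=c(M)$. Assume one of the following.
\begin{itemize}
\item[(A)] $\Sigma$ is finite and $Z\subset\Sigma$.
\item[(B)] $i_X>1$, $Z\not\subset\Sigma$, $c=\codim Z$ and $\beta\notin N_1(Z)$. Moreover $\beta-\gamma\notin N_1(\Sigma')$ for every component $\Sigma'$ of $\Sigma$ and every class $\gamma$ of an effective integral $1$-cycle of degree at most $c\,i_X/(i_X-1)$.
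\end{itemize}
Then there are a subvariety $W$, rational curves $C_1,\dots,C_s$ and $1\leq l\leq s$ which satisfy {\rm(i)} or {\rm(ii)} of Lemma~\ref{break}, and
$$\sum_{i=1}^s\deg C_i\leq c+1,\qquad \codim W\leq c-\sum_{i=1}^s(\deg C_i-1).$$
\end{Prop}

\begin{proof}
We use Lemma~\ref{divisor} to construct strata $M=M_0\supset M_1\supset\cdots$, each of codimension one in the preceding one. Write $Z_k=Z_{M_k}$, and stop at the first $k\geq1$ with $Z_k\not\subset\Sigma$. Put $d_k=\deg(\gamma_{M_k}-\gamma_{M_{k-1}})$. Then $d_k\geq i_X$ by Lemma~\ref{link}. Since $\gamma_M=0$, Lemma~\ref{dimension} gives
\begin{equation}\label{budget}
0\leq\kappa(M_k)\leq c-\sum_{i=1}^k(d_i-1).
\end{equation}

Let us check that Lemma~\ref{divisor} applies until we stop. In case (A), $Z_k$ is a singular point, so $N_1(Z_k)=0$. For general $p\in M_k$ the map $h_p$ joins this point to a point of $U$. It is therefore nonconstant, and $\beta\neq\gamma_{M_k}$. In case (B) the lemma applies to $M_0$ by assumption. For $k\geq1$, \eqref{budget} and $d_i\geq i_X$ give $\deg\gamma_{M_k}\leq c\,i_X/(i_X-1)$. So it applies to $M_k$ whenever $Z_k\subset\Sigma$.

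The dimensions decrease, so we do stop at some $k\geq1$. As all $d_i\geq1$, \eqref{budget} gives
$$0\leq\codim Z_k\leq c+1-d_k .$$
We have $Z_k\not\subset Z_{k-1}$. This is clear if $Z_{k-1}\subset\Sigma$. Otherwise we are in case (B) with $k=1$, and $\codim Z_1<c=\codim Z_0$. Since $Z_{k-1}\subset Z\cup\Sigma$, Lemma~\ref{link} allows us to apply Lemma~\ref{break} with $V=Z_k$ and $d=d_k$. We get $\sum\deg C_i\leq d_k\leq c+1$ and $\codim W\leq c-d_k+s$, as required.
\end{proof}

We apply this to two kinds of families, according to whether $f(0)$ is a singular or a smooth point.

\medskip
Case (1): $f(0)$ is a singular point.

\begin{Prop}\label{singular}
Assume that $\Sigma$ is finite. Suppose that an exceptional prime divisor $F$ over $X$ has log discrepancy $a$ with $a\leq1$ and $a<i_X$. Then $\rho_X=1$.
\end{Prop}

\begin{proof}
Since $a\leq1$, the center of $F$ is a point of $\Sigma$. By \cite[Corollary~1.4.3]{BCHM} there is a projective birational morphism $\nu:Y\to X$, with $Y$ $\QQ$-factorial, whose only exceptional divisor is $F$. It is an isomorphism over $U$. We have $K_Y+(1-a)F=\nu^*K_X$, so $Y$ is of Fano type. Choose the resolution in Notation~\ref{not} so that it dominates $Y$.

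Lemma~\ref{mfs}, applied to $-F$, gives a free curve $g:\PP^1\to Y_{reg}$ with $k=\deg g^*F>0$. Let $\beta$ be the class of $\nu\circ g$. A general deformation of $g$ is free and lies in the open set over which $\tX\to Y$ is an isomorphism. It meets $\nu^{-1}(\Sigma)$ only along $F$, and by generic smoothness it does so transversally. Let $G$ be the family of these deformations. It is irreducible and invariant under $\operatorname{Aut}(\PP^1)$, and
$$\dim G=n-\deg g^*K_Y=n+\deg\beta+k(1-a).$$

Let $G_0$ be a component of the divisor $\{g\in G\mid g(0)\in F\}$. Its translates under $\operatorname{Aut}(\PP^1)$ are dense in $G$, so its members cover a dense subset of $Y$. It is invariant under the stabilizer of $0$, which is connected and transitive on $\PP^1\setminus\{0\}$. Hence evaluation at $\infty$ is dominant on $G_0$.

Composing with $\nu$ gives a family $M^\circ$ of dimension $\dim G-1$. Each member meets $\Sigma$ at $0$ and at $k-1$ other points, with $a_t=a$ at each. So $M^\circ$ is admissible, $b=(k-1)(1-a)$, and $c(M)=a$.

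Apply Proposition~\ref{step}(A). As $\sum\deg C_i\leq a+1<2i_X$, we have $s=l=1$. Then $\codim W\leq a+1-i_X<1$, so $W=X$. Since $r(Z)=\sigma=0$, both (i) and (ii) give $\rho_X\leq1$.
\end{proof}

Case (2): $f(0)$ is a smooth point.

\begin{Prop}\label{smooth}
Assume that $i_X>1$ and $\sigma<\rho_X$, and put $m=\lceil i_X\rceil-1$. Let $Z\not\subset\Sigma$ be a subvariety with $r(Z)<\rho_X$. Then there are a subvariety $W$ and an integer $l\geq1$ such that one of the following holds:
\begin{itemize}
\item[(i)] $r(W)\leq r(Z)+l$ and $\dim W\geq\dim Z+l(j_X-1)$;
\item[(ii)] $r(W)\leq\sigma+l$ and $\dim W\geq\dim Z+(l-1)(j_X-1)+m$.
\end{itemize}
\end{Prop}

\begin{proof}
Put $c=\codim Z$. There are finitely many classes of effective integral $1$-cycles of bounded degree. So the conditions on $\beta$ in Proposition~\ref{step}(B) exclude a finite union of proper affine subspaces. By Lemma~\ref{dense}, some very free map $f:\PP^1\to U$ with $f(0)\in Z$ has a class $\beta$ satisfying them.

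Let $M^\circ$ be a component through $f$ of the space of very free maps to $U$ sending $0$ into $Z$. Evaluation at $(0,\infty)$ is smooth on very free maps. Hence $M^\circ$ dominates $Z\times X$ and has dimension $n+\deg\beta-c$. It is admissible with $b=0$, $Z_M=Z$ and $c(M)=c$. Proposition~\ref{step}(B) gives
$$\dim W-\dim Z\geq\sum_{i=1}^l(\deg C_i-1).$$
A curve $C_i\subset U$ contributes at least $j_X-1$. This settles case (i). In case (ii) the sum is at least $(l-1)(j_X-1)+i_X-1$, and we may round up because the left hand side is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
(1) Let $\rho_X\geq2$. By Proposition~\ref{singular}, no exceptional divisor has log discrepancy less than $1$, and none has log discrepancy $1$ if $i_X>1$. So $X$ is canonical, and terminal if $i_X>1$. Canonical Fano varieties of dimension $n$ form a bounded family \cite[Theorem~1.1]{Bi}. Their second Betti numbers, and hence their Picard numbers, are therefore bounded.

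(2) Here $\sigma=0$ and $1\leq m\leq j_X-1$. Consider the subvarieties $Z$ of positive dimension such that
\begin{equation}\label{good}
\dim Z\geq(r(Z)-1)(j_X-1)+m .
\end{equation}
Proposition~\ref{smooth}, applied to a point of $U$, shows that there is one. Take $Z$ of maximal dimension among them. If $r(Z)<\rho_X$, apply Proposition~\ref{smooth} to $Z$. In both cases $W$ satisfies \eqref{good} and $\dim W>\dim Z$, which is impossible. So $r(Z)=\rho_X$, and \eqref{good} gives the assertion.
\end{proof}

Corollary~\ref{cor} is trivial for $i_X\leq1$. For $i_X>1$ it follows from (2) and $j_X\geq\lceil i_X\rceil$.

\begin{Rem}\label{examples}
Let $k\geq2$, and let $P=\PP(1^n,k)$ have coordinates $x_1,\dots,x_n,y$ and hyperplane class $H$. Then $i_P=1+n/k$, and $P$ is not canonical for $k>n$. So (1) needs $\rho_X\geq2$. The fourfold $\PP(1,1,k)^2$ has $i_X>1$ and $j_X\geq k+2$. For $k\geq3$ it shows that neither (1) nor (2) extends as stated to non-isolated singularities.

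Now let $1\leq q\leq n-1$, and let $X$ be the blow-up of $P$ along $\{y=x_1=\dots=x_q=0\}$, with exceptional divisor $F$. Put $e=n+k-kq$ and assume $e>0$. The nef cone is spanned by the Cartier divisors $kH$ and $kH-F$, and
$$-K_X=q(kH-F)+eH .$$
Lines in the fibers of $F$ have degree $q$, and the strict transforms of the rulings of $P$ which meet the center have degree $e/k$. Hence $\rho_X=2$, $i_X=\min\{q,e/k\}$ and $j_X\geq\min\{q,e\}$.

For $q=1$ and $k=n+1$, the variety is not canonical and $i_X=n/(n+1)$. So the constant $1$ in (1) cannot be replaced by a smaller one independent of $n$. For $q=1$ and $k=n$, it is not terminal and $i_X=1$. For $q=k+1$ and $n=kq+1$, we get $i_X=1+1/k$ and $j_X\geq k+1$. So $j_X$ can be much larger than $\lceil i_X\rceil$ in (2).
\end{Rem}

Proposition~\ref{smooth} does not require isolated singularities. This gives the following result, which applies to every log terminal threefold and every terminal fourfold.

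\begin{Prop}\label{curve}
Let $X$ be a log terminal Fano variety of dimension $n$ with $\dim X_{sing}\leq1$. If $i_X>1$, then $\rho_X\leq n$.
\end{Prop}

\begin{proof}
We have $\sigma\leq1$, and we may assume $\rho_X\geq2$. Among the subvarieties $Z\not\subset\Sigma$ with $\dim Z\geq r(Z)\geq1$, which include all curves meeting $U$, take one of maximal dimension. Suppose $r(Z)<\rho_X$. In both cases of Proposition~\ref{smooth} we get $r(W)\leq r(Z)+l$ and $\dim W\geq\dim Z+l\geq2$. Then $W\not\subset\Sigma$ and $\dim W\geq r(W)$, against the choice of $Z$. Hence $\rho_X=r(Z)\leq n$.
\end{proof}

\begin{thebibliography}{BCHM}
\bibitem[ACO]{ACO} M. Andreatta, E. Chierici and G. Occhetta, \emph{Generalized Mukai conjecture for special Fano varieties}, Cent. Eur. J. Math. 2 (2004).
\bibitem[Bi]{Bi} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. 193 (2021).
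\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[BCDD]{BCDD} L. Bonavero, C. Casagrande, O. Debarre and S. Druel, \emph{Sur une conjecture de Mukai}, Comment. Math. Helv. 78 (2003).
\bibitem[Ca]{Ca} C. Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier 56 (2006).
\bibitem[Ch]{Ch} J.-C. Chen, \emph{On Fano varieties with large pseudo-index}, arXiv preprint, 2009.
\bibitem[CT]{CT} J.-C. Chen and H.-H. Tseng, \emph{Rational curves on Campana orbifolds}, arXiv:2611.15191.
\bibitem[Fu]{Fu} K. Fujita, \emph{The generalized Mukai conjecture for toric log Fano pairs}, Eur. J. Math. 5 (2019).
\bibitem[GHP]{GHP} G. Gagliardi, J. Hofscheier and H. Pearson, \emph{The generalised Mukai conjecture for spherical varieties}, preprint, 2025.
\bibitem[HN]{HN} Z. He and B. Nill, \emph{Gorenstein toric Fano $d$-varieties have Picard ranks at most $2d$}, arXiv:2611.21074.
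\bibitem[JLR]{JLR} E. Jovinelly, B. Lehmann and E. Riedl, \emph{Finding large families of rational curves through Bend-and-Break}, arXiv:2608.27696.
\bibitem[KM]{KM} S. Keel and J. McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999).
\bibitem[Kl]{Kl} S. Kleiman, \emph{The Picard scheme}, in: Fundamental Algebraic Geometry, Amer. Math. Soc., 2005.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.
\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36 (1992).
\bibitem[LT]{LT} B. Lehmann and S. Tanimoto, \emph{Fano orbifolds admit free Campana curves}, arXiv:2609.37513.
\bibitem[Mu]{Mu} S. Mukai, \emph{Problems on characterization of the complex projective space}, in: Birational Geometry of Algebraic Varieties, Open Problems, Katata, 1988.
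\bibitem[MM]{MM} A. Musta\c{t}\u{a} and M. A. Musta\c{t}\u{a}, \emph{Intermediate moduli spaces of stable maps}, Invent. Math. 167 (2007).
\bibitem[NO]{NO} C. Novelli and G. Occhetta, \emph{Rational curves and bounds on the Picard number of Fano manifolds}, Geom. Dedicata 147 (2010).
\bibitem[OA]{OA} OpenAI, \emph{The generalized Mukai conjecture}, preprint, September 2026, github.com/openai/math.
\bibitem[Wi]{Wi} J. Wi\'sniewski, \emph{On a conjecture of Mukai}, Manuscripta Math. 68 (1990).
\bibitem[Xu]{Xu} Z. Xu, \emph{Free rational curves on singular Fano varieties}, arXiv:2611.30137.
\bibitem[XX]{XX} J. Xu and Z. Xu, \emph{Very free curves on smooth open varieties}, arXiv:2612.40710.
\end{thebibliography}

\end{document}
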